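# Hexagonal Plaquette Interactions and Screening of the Dipolar Tail in Two-dimensional Ion Crystals of Arbitrary Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nath *et al.* proposed optical pinning as a route to the Balents–Fisher–Girvin model and obtained approximate plaquette interactions on one and two hexagons. We prove that pinning gives these interactions on any number of hexagons, to any accuracy, in planar crystals that need not be periodic. The enabling element is a cluster of pinned spectator ions that responds as a single oscillator with freely chosen multipole moments. If the spins are dilute, a static pinning pattern and one global tone suffice. If the spins are dense and individually addressed, the clusters screen the dipolar $1/r^3$ coupling to any desired inverse power. Accuracy $\varepsilon$ then costs a time $O(\varepsilon^{-\gamma})$ for every $\gamma>0$, independently of the ion number, compared with $\varepsilon^{-2/3}$ for spatially separated gates. We also prove that, without pinning, no bounded transverse spin-dependent forces achieve this. Finally, we give a magic pinning strength at which the original geometry has $1/r^7$ couplings. The results hold in the harmonic Lamb–Dicke model, with no rotating-wave approximation for the phonons.

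## 1. Introduction

Local constraints are among the best understood routes to a topological spin liquid. They select a large manifold of classical states, within which weak quantum fluctuations generate a gauge theory. A standard example is the Balents–Fisher–Girvin (BFG) model [1] on the kagome lattice, which we take in the form [2]

$$
H=J_z\sum_{\rm hex}\Big(\sum_{i\in{\rm hex}}S^z_i\Big)^2+J_\perp\sum_{\langle ij\rangle}\big(S^x_iS^x_j+S^y_iS^y_j\big). \tag{1}
$$

Its $\mathbb Z_2$ liquid lives on the small scale $J_\perp^2/J_z$. A simulator must therefore equalize the fifteen couplings within each hexagon, and suppress all others, with high accuracy.

Nath, Dalmonte, Glaetzle, Zoller, Schmidt-Kaler and Gerritsma [3] suggested shifting the trap frequency of the ion at the centre of each hexagon, so that a localized phonon mediates the interaction. They studied crystals of 7 and 19 ions numerically, with a different pinning strength and laser tone for each plaquette. They expected the scheme to scale, but gave no bound on its imperfections. One difficulty is that a displaced ion is a dipole. Its field on the second shell of spins is still $3^{-3/2}\approx19\%$ of that on the first.

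Planar crystals now hold hundreds of ions [4], and interaction engineering has advanced accordingly. Tweezer patterns have been optimized numerically for small crystals [5,6]. Global drives reach exactly those coupling matrices that are diagonal in the normal modes [7]. Addressed drives give general couplings, with a number of tones or pulse segments that grows with the ion number $N$ [8,9], and multimode pulses have been designed for up to a thousand ions [10].

Resources independent of $N$ are obtained by keeping simultaneous gates a distance $L$ apart [11]. In two dimensions this takes $O(L^2)$ rounds and leaves crosstalk $O(L^{-3})$, so accuracy $\varepsilon$ costs $\varepsilon^{-2/3}$. In chains, tweezers produce stretch bands of width $\propto L^{-5}$ [12], and crosstalk between adjacent pinned cells can be compensated [13]. Frequency multiplexing assigns a separate band to each simultaneous gate [14]. To our knowledge, none of these methods gives an error that falls faster than a fixed power of the cost, uniformly in $N$.

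Here we establish three results.

1. With the controls of [3], namely static pinning and global beams, **one tone** generates the plaquette term on any number of hexagons to any accuracy. The number of ions per spin depends on the accuracy but not on the number of hexagons (Theorem 1).
2. At the spin density of [3], and with addressed forces, pinning gives the plaquette evolution to accuracy $\varepsilon$ in time **$O(\varepsilon^{-\gamma})$ for every $\gamma>0$**. The same holds for local observables under the full model (1), provided the motion stays cold (Theorems 2 and 3).
3. Without pinning, transverse spin-dependent forces **need a fixed power of $1/\varepsilon$**, whatever their waveforms (Theorem 4).

Several ingredients have precedents. Choosing a mode and solving for the potential goes back to von Neumann and Wigner [15]. Cancelling a field with exterior multipoles or resonators is the principle of exterior cloaking [16,17]. Relay atoms have been proposed for changing the range of dipolar interactions in neutral-atom arrays [18], and slow ramps are a known way to disentangle the motion [14,19]. Our argument for prescribing multipoles resembles one in [20].

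Section 2 sets up the model and constructs the interactions. Section 3 treats the many-body dynamics and its cost. Section 4 gives the lowest order of screening in closed form, with numbers for calcium, and section 5 concludes. The longer derivations are in the appendices.

## 2. The BFG model in a crystal of any size: building blocks

### 2.1 Spin–spin interactions in a pinned planar crystal

The ions sit at points $\mathbf r_j$ of a plane, at mutual distances of at least $a$. We measure distances in units of $a$ and squared frequencies in units of $\kappa=e^2/4\pi\epsilon_0ma^3$. The transverse displacements $z_j$ and momenta $P_j$ are in the corresponding oscillator units.

Let $V(\mathbf y)=|\mathbf y|^{-3}$, $V_{jk}=V(\mathbf r_j-\mathbf r_k)$ and $V_{jj}=0$. The stiffness matrix is

$$
K_{jk}=V_{jk}+\delta_{jk}\Big(\omega_z^2+w_j-\sum_lV_{jl}\Big), \tag{2}
$$

where $w_j\ge0$ is the optical pinning. We fix $\omega_z$ and assume that the unpinned $K$ is bounded below by a fixed positive number.

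As in [3], some ions carry spins. The others are *spectators*, stored in a level that feels no spin-dependent force. Only spectators are pinned, and we make one assumption about them:

**(S)** Every point within a distance $R$ of a spin lies within a distance $b$ of a spectator.

Strain and lattice defects are thus allowed. A rim of fixed width $R$ carries no spins.

Throughout, $\|\cdot\|$ of a matrix is its largest absolute row sum. **Constants implied by $O(\cdot)$ and $\lesssim$ never depend on $N$ or on the ion positions.** For instance $\|V\|=O(1)$, because the crystal is planar.

A pulse of duration $T$ along a spin axis $\alpha$ is described by

$$
H(t)=\tfrac12\sum_jP_j^2+\tfrac12z^{\mathsf T}Kz-\sum_iF_i(t)S_i^\alpha z_i . \tag{3}
$$

The Magnus series terminates [21]. In the interaction picture, and up to a phase,

$$
U=e^{\,i\sum_iS_i^\alpha\Phi_i}\;e^{-i\sum_{i<j}\Theta_{ij}S_i^\alpha S_j^\alpha}, \tag{4}
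$$

$$
\Phi_i=\int_0^T\!F_i(t)\Big[\cos(\sqrt Kt)\,z+\frac{\sin\sqrt Kt}{\sqrt K}P\Big]_i dt,\qquad
\Theta_{ij}=-\frac12\int_0^T\!\!\int_0^T\!F_i(t)F_j(t')\Big[\frac{\sin\sqrt K|t-t'|}{\sqrt K}\Big]_{ij}dt\,dt'. \tag{5}
$$

The *error* of the pulse is $\varepsilon_\Theta+\varepsilon_\Phi$. Here $\varepsilon_\Theta=\max_i\sum_{j\ne i}|\Theta_{ij}-\Theta^{\rm target}_{ij}|$, and $\varepsilon_\Phi$ is the maximum over $i$ of the summed moduli of the coefficients of all $z_j$ and $P_j$ in $\Phi_i$. For a sequence of pulses we add the errors.

For a beat frequency $\mu$, define

$$
\Delta=\mu^2-\omega_z^2,\qquad M(x)=\mu^2+x-K,\qquad G(x)=M(x)^{-1}.
$$

Steady forces $F_i\cos\mu t$ give the usual couplings $J_{ij}=\frac12F_iF_jG_{ij}(0)$. For finite pulses we use

$$
F_i(t)=f_i\,T^{-1/2}\,\mathcal E(t/T)\cos\mu t, \tag{6}
$$

with bounded amplitudes $f_i$ and a smooth envelope $\mathcal E$ supported in $(0,1)$, normalized by $\int\mathcal E^2=1$.

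Suppose that $\|G(x)\|=O(1)$ for $|x|\le x_0$. Appendix D shows that, for every $n$,

$$
\Theta_{ij}=f_if_j\int G_{ij}(x)\,d\sigma_T(x)+O(T^{-n}),\qquad \varepsilon_\Phi=O(T^{-n}), \tag{7}
$$

where the first remainder is in row-sum norm. The measure $\sigma_T$ is positive and supported in $|x|\le x_0$. Its mass tends to $1/2$, and $\int|x|^n d\sigma_T=O(T^{-n})$. The task is therefore to design $G$ near $x=0$.

### 2.2 A single pinned cluster

Pinning lets us choose the diagonal entry $M_{jj}(0)=\Delta+\sum_lV_{jl}-w_j$ of any spectator. For large $\Delta$, every value in a given bounded range is available with $w_j>0$, while the unpinned ions are far off resonance.

We view the crystal on a large scale $\rho$, so that a function $f$ on the plane defines the vector $f(\mathbf r_j/\rho)$. A *multipole of order $q$ at $\mathbf y$* is a functional $D(f)$ given by a real linear combination of the derivatives of $f$ at $\mathbf y$ of order at most $q$. Its *field* is the function $\mathbf y'\mapsto D\big(V(\mathbf y'-\cdot)\big)$.

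**Lemma 1.** *Fix $b$, $q$, a real $\delta\ne0$ and a bounded set of multipoles $D$ of order $q$ at $\mathbf y$. Suppose that every point of a sufficiently large fixed disc around $\rho\mathbf y$ is within $b$ of a spectator. This disc contains a cluster $B$ of spectators, of size depending only on $b$ and $q$, with the following property. For large $\rho$ there are bounded entries $M_{jj}(0)$, $j\in B$, continuous in $D$, such that the block $M_B$ satisfies*

$$
\rho^{-3}f^{\mathsf T}M_B(x)^{-1}g=\frac{D(f)\,D(g)}{\delta+\xi}+O(\rho^{-1})\,|f|\,|g|,\qquad x=\rho^{-2q-5}\xi, \tag{8}
$$

*for complex $|\xi|\le|\delta|/2$. Here $|\cdot|$ is the $C^{q+2}$ norm on a fixed small disc around $\mathbf y$. Moreover $\|M_B^{-1}\|=O(\rho^{2q+5})$.*

The proof is in Appendix A. The cluster behaves as one oscillator with detuning $\delta$ and a coupling pattern $D$ of our choice. A single pinned ion offers only $D(f)\propto f(\mathbf y)$.

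### 2.3 Any number of plaquettes from one global tone

Let $A_{ij}=1$ if the distinct spins $i,j$ share a hexagon, and $A_{ij}=0$ otherwise. Up to a constant, the plaquette term of (1) is $2J_z\sum_{i<j}A_{ij}S_i^zS_j^z$.

**Theorem 1.** *Fix $\varepsilon>0$, $b$ and a sign. For every sufficiently large $\rho$ there are $R,\Delta,x_0>0$ and a number $\lambda\neq0$ of that sign with the following property. Take any finite set of hexagons of a kagome lattice with bond length $\rho$. Take any crystal obeying (S) whose spins lie, one per vertex, within $b$ of their vertices. Then one statically pinned cluster per hexagon gives $\|G(x)\|=O(1)$ for $|x|\le x_0$, and*

$$
\max_i\sum_{j\ne i}\big|G_{ij}(0)-\lambda A_{ij}\big|\le\varepsilon|\lambda|, \tag{9}
$$

*where $i,j$ run over the spins. The same holds with the triangles of the lattice in place of its hexagons.*

The proof is in Appendix B. Each cluster imitates six weak dipoles placed just inside the corners of its hexagon. These couple strongly to their own spins and weakly to everything else, including the other clusters. All plaquettes can therefore share one resonance frequency.

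A global force $F\cos\mu t$ now gives $J_z=F^2\lambda/4$. By (9), the energy of flipping any spin in any configuration is correct to within $\varepsilon|J_z|$, however large the crystal. The triangles contain exactly the nearest-neighbour bonds, so they supply the hopping terms of (1).

### 2.4 Screened interactions in a dense crystal

Theorem 1 pays for accuracy with spectators. We now keep the spin density fixed, as in the layout of [3], where three bulk ions in four carry a spin. In exchange we let the amplitudes $f_i$ differ from ion to ion.

**Theorem 2.** *Fix $b$, $d$ and an integer $p\ge3$. There are $R,\Delta,x_0,L_0>0$ with the following property. In a crystal obeying (S), choose any family of spin pairs, each of length at most $d$, at mutual distances of at least $L\ge L_0$. There is a static pinning of the spectators within $R$ of these pairs such that, for real $|x|\le x_0$ and every chosen pair $\{i,i'\}$,*

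$$
\|G(x)\|\lesssim1,\qquad G_{ii'}(x)\gtrsim1,\qquad \sum_{j\in\text{other pairs}}|G_{ij}(x)|\lesssim L^{-p}+|x|^p. \tag{10}
$$

*Consequently, one pulse of duration $T=L$ realizes arbitrary angles $|\Theta_{ii'}|\le1$ on all the pairs at once, with error $O(L^{-p})$.*

Equation (10) is proved in Appendix C. Each pair is given $2p$ clusters. They cancel all moments of degree below $p$ of the displacement cloud of either spin, including the part carried by the rest of the crystal. The cancellation also holds to order $p$ in the frequency, which is needed because a finite pulse has a finite bandwidth.

The last statement follows from (7) and (10). We set $f_i=0$ outside the pairs and choose $f_i=\pm f_{i'}$ to give the required angle. The forces are $O(L^{-1/2})$, so higher accuracy needs neither more laser power nor stronger pinning.

## 3. Many-body dynamics and the cost of accuracy

### 3.1 Local observables of the BFG model

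Let the spins be labelled by the sites of a kagome patch, with any two spins of a hexagon at most $d$ apart. Each bond of (1) has $O(L^2)$ others within a distance $L$. Greedy colouring therefore splits the bonds into $O(L^2)$ families to which Theorem 2 applies.

Terms along one spin axis commute. Running these families in turn thus gives a complete layer of the evolution with

$$
\text{duration }O(L^3),\qquad \text{error }\varepsilon_{\rm layer}=O(L^{2-p}). \tag{11}
$$

The pinning is changed between pulses, while the spins are decoupled from the motion.

To combine the three axes we need the motion to stay cold:

**(LD)** At the start of every pulse, all $\langle z_j^2\rangle$ and $\langle P_j^2\rangle$ are bounded by a fixed constant.

Such a bound is already required for the Lamb–Dicke Hamiltonian (3) to apply. We assume it rather than derive it. Sympathetic cooling between pulses is allowed. Spending a time $O(L)$ on each switching or cooling step does not change (11).

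**Theorem 3.** *For every $\gamma>0$ there is an $R$ such that the following holds in every such crystal obeying (S), for $0<\varepsilon<1$.*

*(a) The plaquette evolution $\exp(-i\theta\sum_{i<j}A_{ij}S^z_iS^z_j)$, $|\theta|\le1$, can be realized with error $\varepsilon$ in time $O(\varepsilon^{-\gamma})$.*

*(b) Assume (LD) and $|J_z|,|J_\perp|\le1$. For each $t$ there is a pulse sequence of duration $O\big((1+t)^{1+\gamma}\varepsilon^{-\gamma}\big)$ that reproduces the evolution under (1) for time $t$. Specifically, for every initial spin state and every unit-norm observable on a bounded number of spins, the expectation value is correct to within $\varepsilon$.*

Part (a) is (11) with $3/(p-2)\le\gamma$. For part (b), Appendix E shows that a product formula of order $k$ and step $\tau$ has local error

$$
O\Big((1+t)^2\,t\,\big[\tau^k+\varepsilon_{\rm layer}/\tau\big]\Big). \tag{12}
$$

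Choose $\tau^k\asymp\varepsilon/(1+t)^3$ and $L^{2-p}\asymp\tau^{k+1}$. The duration is $O\big(L^3(1+t/\tau)\big)$, which gives (b) for large $k$ and $p$.

The observables covered include the plaquette magnetizations and their squares, which [3] used to follow charge motion and test Gauss's law. Equation (12) also applies to layers built from Theorem 1 and (7). The dilute crystal therefore simulates (1) to any accuracy using only global spin-dependent forces and switched pinning.

### 3.2 Pinning is necessary

**Theorem 4.** *Let $w_j=0$. Let the waveforms $F_i(t)$ in (3) be arbitrary, subject to a fixed bound on $|F_i|$, with duration $T\ge1$. There are constants $c_1,c_2>0$ with the following property. If every point of a disc of radius $c_1T^{38}$ is within $d$ of a spin, then the error for the target $\Theta=A$ is at least $c_2T^{-121}$.*

A protocol that works for all $N$ thus needs $T\gtrsim\varepsilon^{-1/121}$. We have not optimized the exponent, since any fixed exponent separates such protocols from Theorem 3(a). The theorem covers multitone and segmented pulses, frequency multiplexing and sequential gates. It also covers spin echoes, which only change the signs of the $F_i$. It does not cover in-plane modes or general circuits with error correction.

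The proof is in Appendix F, and the idea is as follows. Without pinning, the total dipole excited by spin $i$ moves as a bare oscillator, as in Kohn's theorem [22], and so cannot be screened. Two distant spins then interact through $r^{-3}$ times the overlap of their dipole histories. Only polynomially many such histories can be nearly orthogonal within a time $T$.

## 4. Implementation of the lowest order with $^{40}$Ca$^+$

The clusters above are large. The first step of screening, however, needs nothing beyond the geometry of [3].

Take the infinite triangular lattice $\mathbb L$, with spectators on the hexagon centres $2\mathbb L$, and pin them all equally. Let $\zeta=\sum_{\mathbf r\in\mathbb L\setminus0}|\mathbf r|^{-3}\approx11.03$ be the standard dipolar lattice sum.

**Proposition 5.** *For any $\Delta>0$, choose the magic pinning strength*

$$
w=\Delta+\tfrac76\zeta . \tag{13}
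$$

*Then $\mu^2$ is at least $\min(\Delta,\zeta/24)$ away from the spectrum of $K$, and $G_{ij}(0)=O(|\mathbf r_i-\mathbf r_j|^{-7})$ for all spins $i\neq j$.*

*Proof.* The sum of $|\mathbf r|^{-3}$ is $\zeta/8$ over $2\mathbb L\setminus0$. By symmetry it is $7\zeta/24$ over each of the other three cosets.

The spin block of $M=M(0)$ is at least $\Delta$, since it is a block of $\Delta$ plus a graph Laplacian. The centre block is $-\zeta/6-V\le-\zeta/24$. Pairing $Mv$ with $(v_{\rm spin},-v_{\rm centre})$ cancels the off-diagonal blocks and gives the stated gap.

Now apply $M$ to the indicator function of the centres. The result is $-7\zeta/24$ on a spin, and $-\zeta/6-\zeta/8=-7\zeta/24$ on a centre. Hence a uniform force moves only the centres.

The $4\times4$ Bloch matrix $M(\mathbf k)$ contains the sums of $e^{i\mathbf k\cdot\mathbf r}|\mathbf r|^{-3}$ over the cosets. It is even in $\mathbf k$, because each coset is symmetric under $\mathbf r\to-\mathbf r$. By Poisson summation it is smooth in the Brillouin zone except at $\mathbf k=0$, where

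$$
M(\mathbf k)=M_s(\mathbf k)+\tfrac{\pi}{\sqrt3}|\mathbf k|\,uu^{\mathsf T},\qquad u=(1,1,1,1)^{\mathsf T},
$$

with $M_s$ smooth and even. Put $v=M_s^{-1}u$. The Sherman–Morrison formula gives

$$
G(\mathbf k)=M_s^{-1}-\frac{\pi|\mathbf k|\,vv^{\mathsf T}}{\sqrt3+\pi|\mathbf k|\,u^{\mathsf T}v}.
$$

The spin components of $v$ are smooth, even and zero at $\mathbf k=0$, so they are $O(|\mathbf k|^2)$. On the spin block, the $n$th derivatives of the singular term are therefore $O(|\mathbf k|^{5-n})$.

Integrating by parts, a smooth dyadic shell $|\mathbf k|\sim2^{-l}$ contributes $O\big(2^{-7l}\min\{1,(2^l/r)^8\}\big)$ at distance $r$. The sum over $l$ is $O(r^{-7})$. ∎

The steady-state crosstalk between driven hexagons a distance $L$ apart thus falls as $L^{-7}$ instead of $L^{-3}$.

For $^{40}$Ca$^+$ with $a=10\,\mu$m, one has $\kappa=(2\pi)^2\times0.088\ \text{MHz}^2$. Take $\omega_z=2\pi\times3$ MHz and $\mu=2\pi\times3.1$ MHz. Equation (13) then asks for an optical trap frequency $\sqrt w\approx2\pi\times1.3$ MHz. This is the magnitude estimated in [3] for a 50 mW standing wave, although here the potential must be confining. Every mode is at least $2\pi\times6$ kHz away from the drive.

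## 5. Conclusion and outlook

Pinned spectators give hexagonal plaquette interactions with an error that is controlled uniformly in the size of the crystal. Dilute spins need a single global tone. For dense, addressed spins the cost grows more slowly than any power of the inverse error, which transverse forces cannot achieve in an unpinned crystal. Theorems 2 and 3 use only the finite range of (1), so they apply equally to other finite-range XYZ models and to parallel gates.

Theorems 1–3 are asymptotic existence results. We have not estimated the required cluster sizes, pinning strengths or prefactors, and those produced by the proofs will be very large. The ion positions and pinning strengths are taken as exact. Anharmonicity, micromotion and photon scattering lie outside the model.

Proposition 5 shows that a low order of screening is available with modest parameters in a regular lattice. A natural next step is to solve the moment conditions of Appendix C for small $p$ in measured crystals.

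## Appendix A. Construction of the cluster

### A.1 An isolated mode with vanishing moments

For a nowhere-vanishing real vector $\psi$ on a finite planar set, let

$$
\Lambda(\psi)={\rm diag}\big((V\psi)_j/\psi_j\big)-V,
$$

with $V$ restricted to that set. Then $\Lambda(\psi)\psi=0$. Call $\psi$ *regular* if this kernel is one-dimensional.

On the vector $(\psi_ja_j)$, the quadratic form of $\Lambda(\psi)$ is

$$
\sum_{j<k}V_{jk}\psi_j\psi_k(a_j-a_k)^2. \tag{A.1}
$$

Regularity means that (A.1) is non-degenerate modulo constants.

*Step 1: points on a line.* We claim that for each $n$ there is a regular $\psi$ on a line whose first non-zero moment has degree $n$. A single point does this for $n=0$.

Given such a $\psi$, adjoin a copy of $-\psi$ translated by $t$ along the line. The first non-zero moment now has degree $n+1$. As coordinates in (A.1), use the variations of $a$ within each copy, relative to a marked point, and the offset $c$ between the two marked points. As $t\to\infty$:

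- the block of the internal variations tends to a non-degenerate one;
- the coefficient of $c^2$ is the interaction of the two copies, which is asymptotic to a non-zero multiple of $t^{-3-2n}$;
- the mixed terms contain the field of one whole copy, and are $O(t^{-3-n})$.

The Schur complement corrects the coefficient of $c^2$ by only $O(t^{-6-2n})$. The new vector is therefore regular for large $t$. We take $n=q+2$.

*Step 2: filling the plane.* Call a set *full* if no non-zero polynomial of degree at most $q+1$ vanishes on it. Adjoin two disjoint finite full sets at whose points the field $V\psi$ is non-zero. This is possible because the field is analytic and not identically zero.

On the enlarged set, let $Z$ be the space of vectors whose moments vanish up to degree $q+1$. On polynomials of that degree, evaluation at any new point is a combination of evaluations on the other full set. Hence a generic $\chi\in Z$ is non-zero at every new point.

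Consider $\psi+s\chi$ as $s\to0$. The diagonal entries of $\Lambda$ at the new points diverge, so its Schur complement on the old points tends to $\Lambda(\psi)$. Thus $\psi+s\chi\in Z$ is regular for small $s\ne0$.

*Step 3: actual ions.* The set is now full, so $Z$ varies continuously under small displacements of the points. Regularity is an open condition. Both properties therefore persist, with uniform constants, in a small neighbourhood of the configuration.

Magnify the configuration by a large factor depending on $b$ and $q$, place it at $\rho\mathbf y$, and replace each point by a spectator within $b$. Since $V$ is homogeneous, we obtain a full cluster $B$ and a regular unit vector $\psi\in Z$. The entries of $\psi$ and the non-zero eigenvalues of $\Lambda(\psi)$ are uniformly bounded away from zero. Moments about $\rho\mathbf y$ of degree at most $q+1$ can be prescribed by vectors on $B$ of comparable norm.

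### A.2 Proof of Lemma 1

Choose $u$ on $B$, linear in $D$, such that $u^{\mathsf T}f=D(f)$ for all polynomials $f$ of degree at most $q$. Then $|u|=O(\rho^q)$. Put

$$
\phi=\rho^{q+1}\psi+u .
$$

Taylor's theorem, to degree $q+1$ for the first term and degree $q$ for the second, gives

$$
\phi^{\mathsf T}f=D(f)+O(\rho^{-1})|f|.
$$

Choose the diagonal entries so that $M_B(0)=\Lambda(\phi)+\delta\rho^{-3}|\phi|^{-2}$. Then $\phi$ is an eigenvector. Because $\Lambda(\phi)=\Lambda(\psi)+O(\rho^{-1})$, all other eigenvalues stay away from zero. Since $|\phi|^2=\rho^{2q+2}(1+O(\rho^{-1}))$,

$$
M_B(x)^{-1}=\frac{\rho^3\,\phi\phi^{\mathsf T}}{\delta+\xi\,(1+O(\rho^{-1}))}+O(1).
$$

This proves the lemma. ∎

## Appendix B. Interacting clusters and the global scheme

### B.1 Multiple scattering

Take clusters with data $(D_k,\delta_k)$ at uniformly separated points $\mathbf y_k$. Let $h_{kl}$ be $D_k$ applied to the field of $D_l$, with $h_{kk}=0$. Write $\delta={\rm diag}(\delta_k)$, and assume that $\|(\delta+\xi-h)^{-1}\|=O(1)$.

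Measure applied fields by the largest of their $C^{q+2}$ norms on the discs around the $\mathbf y_k$. Measure displacements by the largest of the dual norms. The map $\mathcal V$ from displacements to the fields they produce at the other clusters is bounded, because $\sum_{l\ne k}|\mathbf y_k-\mathbf y_l|^{-3}=O(1)$.

The response $v$ of the clusters to a field $\rho^{-3}f$ satisfies $v=\Pi(f+\mathcal Vv)$. By (8),

$$
\Pi=\Pi_0+O(\rho^{-1}),\qquad \Pi_0=D(\delta+\xi)^{-1}D^{\mathsf T}.
$$

The operator $1-\Pi_0\mathcal V$ has the bounded inverse $1+D(\delta+\xi-h)^{-1}D^{\mathsf T}\mathcal V$. So $1-\Pi\mathcal V$ has a bounded inverse for large $\rho$, and

$$
v=\sum_{k,l}D_k\big[(\delta+\xi-h)^{-1}\big]_{kl}D_l(f)+O(\rho^{-1})|f|. \tag{B.1}
$$

Let $M_C$ be the block of $M$ on all cluster ions. The same inversion, applied to an arbitrary bounded force, bounds $\|M_C^{-1}\|$ by a constant depending on $\rho$.

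On the unpinned ions, block inversion gives $G=(\Delta-W)^{-1}$, where

$$
W=V-{\rm diag}\Big(x+\sum_lV_{jl}\Big)+VM_C^{-1}V .
$$

For fixed $\rho$ and large $\Delta$, the full matrix $G$ is therefore bounded. Off the diagonal, and in row-sum norm on the unpinned ions,

$$
\Delta^2G=V+VM_C^{-1}V+O_\rho(\Delta^{-1}). \tag{B.2}
$$

### B.2 Proof of Theorem 1

In scaled coordinates, hexagon $k$ has centre $\mathbf y_k$ and vertices $\mathbf y_k+\mathbf e$, for six unit vectors $\mathbf e$. Distinct centres are at least $2$ apart. Let $\chi_{ki}$ be the incidence matrix of hexagons and vertices, so that $\chi^{\mathsf T}\chi=A$ off the diagonal.

For small $\eta$, let $\nu_k$ consist of weights $\eta^3$ at the six points $\mathbf y_k+(1-\eta)\mathbf e$. Each weight produces a unit field at its own vertex and is at a distance $\gtrsim1$ from all other vertices. The fields $g_{ki}$ of the $\nu_k$ at the vertices therefore satisfy

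$$
g=\chi+O(\eta^3)
$$

in both row and column sums. Two weights facing each other across a shared vertex interact with strength $\eta^6/(2\eta)^3$. All other interactions of one $\nu_k$ sum to $O(\eta^6)$. Hence $\|h\|=O(\eta^3)$.

Let $D_k(f)$ be $\nu_k$ applied to the degree-$q$ Taylor polynomial of $f$ at $\mathbf y_k$. We check that these two estimates survive the replacement. Writing planar vectors as complex numbers,

$$
V(X+tY-t'Y')=\big[(X+tY-t'Y')(\bar X+t\bar Y-t'\bar Y')\big]^{-3/2}.
$$

For $|Y|=|Y'|=1-\eta$ and $|X|\ge2$, this is analytic and $O_\eta(|X|^{-3})$ on $|t|,|t'|\le1+\eta$. The same holds for $Y'=0$ and $|X|\ge1$. By Cauchy's estimates, truncation changes $g$ and $h$ by $O_\eta((1+\eta)^{-q})$ in row and column sums. Choose $q$ so that this is below $\eta^3$.

Take $\delta_k=\delta=\pm\eta^{3/2}$, so that $\delta(\delta-h)^{-1}=1+O(\eta^{3/2})$. Apply (B.1) to the field of arbitrary bounded sources on the spins. Their offsets from the vertices contribute $O_\eta(\rho^{-1})$. Together with (B.2), this gives, off the diagonal,

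$$
\delta\rho^3\Delta^2\,G(0)=\delta\, g^{\mathsf T}(\delta-h)^{-1}g+O(|\delta|)+O_\eta(\rho^{-1})+O_\rho(\Delta^{-1}).
$$

The term $O(|\delta|)$ is the direct dipolar coupling, and the first term is $A+O(\eta^{3/2})$. Choosing $\eta$, then $\rho$, then $\Delta$ proves (9) with $\lambda=(\delta\rho^3\Delta^2)^{-1}$. The bound on $G(0)$ extends to small $x$ by a Neumann series.

For triangles, measure lengths in units of their circumradius. The centres are again at least $2$ apart and at least $1$ from every vertex. Each shared vertex is again the midpoint of two centres, so the proof is unchanged. ∎

## Appendix C. Screening: proof of equation (10)

### C.1 The screen of one pair

Put spin 1 at the origin and spin 2 on the positive first axis. With $e_j$ the unit vector on ion $j$, take the two sources

$$
s_0=e_1,\qquad s_1=\rho\,(e_2-e_1)/|\mathbf r_2| .
$$

Up to $O(\rho^{-1})$, they act on smooth functions as $Q_0(f)=f(0)$ and $Q_1(f)=\partial_1f(0)$. For a vector $v$, let $\mathsf m(v)$ be the functional $f\mapsto v^{\mathsf T}f$ on polynomials of degree less than $p$.

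Fix $2p$ distinct non-zero points $\mathbf y_k$, labelled by $k=(a,n)$ with $a\in\{0,1\}$ and $1\le n\le p$. Set $\delta_k=n$. Given functionals $\beta_k$ on the same polynomials, choose multipoles $D_k$ at $\mathbf y_k$, one after another, so that:

1. $D_k=\beta_k$ on polynomials of degree less than $p$;
2. $D_k$ gives $1$ on the field of $Q_a$ and $0$ on the field of $Q_{1-a}$;
3. at each earlier point $\mathbf y_l$, the field of $D_k$ vanishes with all its derivatives up to the order $q_l$ of $D_l$.

These conditions prescribe $D_k$ on finitely many functions: monomials, and derivatives of $V$ centred at $0$ and at the earlier points. We claim that these functions are linearly independent near $\mathbf y_k$.

By analyticity, a linear relation would hold everywhere away from the centres. Near each centre, every homogeneous singular part $\mathcal P(\partial)V$ would then have to vanish separately. The Fourier transform of the finite part of $V$ is $-2\pi|\mathbf k|$, so $\mathcal P(i\mathbf k)|\mathbf k|$ would be a polynomial. This forces $\mathcal P=0$, and the claim follows.

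Independent analytic functions have independent Taylor polynomials of some finite order $q_k$. So $D_k$ exists and can be chosen affine in $\beta_k$, with $q_k$ independent of $\beta$.

Apply Lemma 1 with a common order $q\ge p$, and call the union $\Gamma$ of the clusters a *screen*. Condition 3 gives $h=0$. By (B.1), the cloud $v^0_a=s_a+M_\Gamma^{-1}Vs_a$ has moments

$$
\mathsf m(v_a^0)=Q_a+\sum_{n=1}^p\frac{\beta_{a,n}}{n+\xi}+O(\rho^{-1}),\qquad|\xi|\le\tfrac12 . \tag{C.1}
$$

The linear map $\mathcal T$ from $\beta$ to the first $p$ Taylor coefficients of these sums is of Vandermonde type, hence invertible. Let $\beta^*$ be the value for which the explicit terms of (C.1) add up to $O(\xi^p)$.

We allow each pair its own $\beta$ in the closed unit ball around $\beta^*$. Fix $\rho$ so large that:

- $\mathcal T^{-1}$ maps the Taylor coefficients of the remainder in (C.1) into the ball of radius $1/2$;
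- $(VM_\Gamma^{-1}V)_{12}$, which is $O(\rho^{-3})$ by (B.1), is below $d^{-3}/4$ in modulus.

Put $x_0=\rho^{-2q-5}/2$. From now on, constants may depend on $\rho$. In C.2 and C.3 they are independent of $\Delta$ and $L$, and we write $\vartheta=\Delta^{-1/2}+L^{-1/2}$.

### C.2 The whole crystal

Give every pair a screen. Write $M=M_0-E$, where $M_0$ consists of the blocks $M_\Gamma$ and the diagonal entries of the unpinned ions. Thus $E$ is $V$ with the entries inside each screen removed. The inverse $M_0^{-1}$ is $O(1)$ on the screens and $O(\Delta^{-1})$ elsewhere.

Centre the coordinates on one pair, with screen $\Gamma$. Let $\langle j\rangle=1+|\mathbf r_j|$ and

$$
\|v\|_s=\max\Big\{\max_{j\text{ pinned}}\langle j\rangle^s|v_j|,\ \Delta^{1/2}\max_{j\text{ unpinned}}\langle j\rangle^s|v_j|\Big\}.
$$

For $s=0$, the operator $M_0^{-1}E$ has norm $O(\Delta^{-1/2}+L^{-3})$. A Neumann series gives $\|G(x)\|\lesssim1$.

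Different screens are coupled by $O(L^{-3})$, so (B.2) applies and gives $\Delta^2G_{12}\ge d^{-3}/2$ for real $x$ and small $\vartheta$. These are the first two claims of (10).

Now take $s=p+2$. The map $\mathsf m$ is bounded in this norm, since $\sum_j\langle j\rangle^{p-1-s}=O(1)$. The key estimate is

$$
\|M_0^{-1}Ev\|_s\lesssim\vartheta\,\|v\|_s\qquad\text{whenever }\mathsf m(v)=0. \tag{C.2}
$$

To prove it, let $\|v\|_s=1$. The field at the origin is $O(1)$. For $r=|\mathbf r_j|\ge1$, split $\sum_kV_{jk}v_k$ at $|\mathbf r_k|=r/2$.

In the inner part, expand $V_{jk}$ in $\mathbf r_k$ to degree $p-1$. The remainder contributes $O\big(r^{-p-3}\log(2+r)\big)$. Because $\mathsf m(v)=0$, the polynomial contributes minus its sum over the outer ions, which is

$$
\lesssim\sum_{n<p}r^{-3-n}\sum_{|\mathbf r_k|>r/2}\langle k\rangle^{n-s}\lesssim r^{-s-1}.
$$

The inner part is therefore $O(r^{-s-1/2})$. In the outer part, $\langle k\rangle^{-s}\lesssim r^{-s}$. There are three cases.

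- If $j$ is unpinned, $(Ev)_j=O(\langle j\rangle^{-s})$. The factor $\Delta^{-1}$ from $M_0^{-1}$ and the weight $\Delta^{1/2}$ leave $O(\Delta^{-1/2})$.
- If $j$ lies in another screen, then $r\gtrsim L$ and $E$ omits the ions of that screen. The outer part is $O\big(r^{-s}(\Delta^{-1/2}+L^{-3})\big)$ and the inner part is $O(r^{-s}L^{-1/2})$. The weights are comparable within one screen, so $M_0^{-1}$ preserves these bounds.
- If $j\in\Gamma$, then directly $(Ev)_j=O(\Delta^{-1/2}+L^{-3})$.

This proves (C.2).

### C.3 Cancelling the moments

Let $\mathsf r$ be a bounded right inverse of $\mathsf m$ with values supported in $\Gamma$. It exists because the clusters are full. Then $\mathsf P=1-\mathsf r\mathsf m$ is a bounded projection onto the vectors with vanishing moments. We first solve the modified equation

$$
v_a=\mathsf P\big(s_a+M_0^{-1}Ev_a\big). \tag{C.3}
$$

The vector $\mathsf Pv_a^0$ is bounded, supported on the pair and its screen, and has vanishing moments. Its field is therefore $O(\langle j\rangle^{-p-3})$. On $\Gamma$, we have $E\mathsf Pv_a^0=Vs_a$. It follows that

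$$
s_a+M_0^{-1}E\,\mathsf Pv_a^0=v_a^0+v_a^1,\qquad\|v_a^1\|_s\lesssim\vartheta .
$$

With $v_a=\mathsf Pv_a^0+v_a'$, equation (C.3) becomes $v_a'=\mathsf P(v_a^1+M_0^{-1}Ev_a')$. By (C.2), this is a contraction on $\ker\mathsf m$ for small $\vartheta$, and $\|v_a'\|_s\lesssim\vartheta$.

The moments removed by the projection are

$$
c_a(\xi)=\mathsf m\big(s_a+M_0^{-1}Ev_a\big)=\mathsf m(v_a^0)+O(\vartheta).
$$

Multiplying (C.3) by $M_0$ gives the exact identity

$$
GM_0s_a=v_a+GM_0\,\mathsf r\,c_a(\xi). \tag{C.4}
$$

The functions $c_a$ are analytic and bounded on $|\xi|\le1/2$ and real for real $\xi$. They depend continuously on the parameters of all the screens.

For each pair, their first $p$ Taylor coefficients equal $\mathcal T(\beta-\beta^*)+\mathsf e$. By (C.1) and Cauchy's estimates, $|\mathcal T^{-1}\mathsf e|\le\frac12+O(\vartheta)\le1$. Applied to all pairs at once, the map

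$$
\beta\mapsto\beta^*-\mathcal T^{-1}\mathsf e
$$

therefore sends a finite product of closed balls continuously into itself. Brouwer's theorem gives a fixed point. There, every $c_a$ of every pair vanishes to order $p$, and the Schwarz lemma gives $c_a=O(|\xi|^p)$.

Now fix $\Delta$ and $L_0$ so that $\vartheta$ is small enough for all the steps above. In (C.4), the entries of $v_a$ on the other pairs sum in modulus to $O(L^{-p-2})$. The second term has $\ell^1$ norm $O(|x|^p)$, because $G$ is symmetric with bounded row sums. Finally, $e_1$ and $e_2$ are bounded combinations of $M_0s_0$ and $M_0s_1$. This proves the last claim of (10). ∎

## Appendix D. Phonon propagation and finite pulses

### D.1 Functions of the stiffness matrix

Let $\psi=e^{itK}e_i$, $\varpi_j=(1+|\mathbf r_j-\mathbf r_i|)^{3/2}$ and $\Xi=\|\varpi\psi\|_2\ge1$. By Cauchy–Schwarz, the part of $\psi$ beyond a radius $r$ has

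$$
\ell^1\text{ norm}\lesssim\Xi r^{-1/2},\qquad\ell^2\text{ norm}\le\Xi r^{-3/2}. \tag{D.1}
$$

The part inside has $\ell^1$ norm $O(r)$. Taking $r=\Xi^{2/3}$ gives $\|\psi\|_1\lesssim\Xi^{2/3}$.

With $r_{jk}=|\mathbf r_j-\mathbf r_k|$, we have $|\varpi_j-\varpi_k|\lesssim r_{jk}^{3/2}+r_{jk}^{3/4}\varpi_k^{1/2}$. Hence

$$
|[\varpi,K]_{jk}|\lesssim r_{jk}^{-3/2}+r_{jk}^{-9/4}\varpi_k^{1/2}.
$$

The kernel $r^{-3/2}$ is square summable and the kernel $r^{-9/4}$ is summable. Therefore

$$
|\dot\Xi|\le\|[\varpi,K]\psi\|_2\lesssim\|\psi\|_1+\|\varpi^{1/2}\psi\|_2\lesssim\Xi^{2/3}.
$$

It follows that $\Xi\lesssim(1+|t|)^3$ and $\|e^{itK}\|\lesssim(1+|t|)^2$. Fourier transformation then gives

$$
\|\varphi(K)\|\lesssim\|\varphi\|_{C^4}. \tag{D.2}
$$

Here and below, norms of $\varphi$ are taken on a fixed compact interval in $(0,\infty)$ with the spectrum in its interior.

### D.2 Proof of equation (7)

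Let $F$ be the common waveform in (6), and let $\mathcal C$ be its autocorrelation, with Fourier transform $|\hat F|^2$. By (5), $\Theta_{ij}=f_if_j\,\theta(K)_{ij}$, where

$$
\theta(\omega^2)=-\frac12\int\mathcal C(t)\,\frac{\sin\omega|t|}{\omega}\,dt .
$$

Choose a smooth even cutoff $0\le\chi(\nu)\le1$ that equals $1$ near $\pm\mu$ and is supported in $|\nu^2-\mu^2|<x_0$. On the spectrum of $K$, the part $\chi|\hat F|^2$ contributes

$$
\int\frac{\chi(\nu)|\hat F(\nu)|^2}{\nu^2-\omega^2}\,\frac{d\nu}{2\pi}.
$$

This is the main term of (7), with $x=\nu^2-\mu^2$. The properties of $\sigma_T$ follow from

$$
\hat F(\nu)=\tfrac12T^{1/2}\big[\hat{\mathcal E}(T(\nu-\mu))+\hat{\mathcal E}(T(\nu+\mu))\big].
$$

The same formula shows that $(1-\chi)|\hat F|^2$ and $(1-\chi)\hat F$ are $O(T^{-n})$ in every Schwartz seminorm. By (D.2), the first bounds the remainder in $\Theta$. The second bounds $\varepsilon_\Phi$, since $\Phi_i$ involves $\hat F$ only at the mode frequencies, where $\chi=0$. ∎

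## Appendix E. Error of local observables

We follow the usual locality argument for product formulas [23]. For a spin operator $O$, put $\mathcal N(O)=\sum_{i,\alpha}\|[S_i^\alpha,O]\|_{\rm op}$. For a local observable evolved with (1) up to time $t$, the Lieb–Robinson bound [24] gives $\mathcal N\lesssim(1+t)^2$. Conjugation by a bounded number of layers of commuting finite-range terms increases $\mathcal N$ by at most a constant factor.

Telescope the error over the $t/\tau$ steps. In each term the earlier evolution is the true one, and the later evolution is the ideal one, acting on the observable. Three errors appear.

*Product formula.* Suzuki's formula of even order $k$ [25] is a product of a bounded number of single-axis layers that agrees with $e^{-iH\tau}$ through order $\tau^k$. Its generator differs from $H$ by a sum of Pauli strings of bounded diameter. Each coefficient has derivatives bounded independently of $N$ and vanishes to order $k$ at $\tau=0$. One step therefore contributes $O(\tau^{k+1}\mathcal N)$. The negative angles in the formula are available in both Theorems 1 and 2.

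*Wrong angles.* By Duhamel's formula, each pulse contributes $O(\varepsilon_\Theta\mathcal N)$.

*Residual displacement.* Within one pulse (6), the $\Phi_i$ commute, because their $z$ and $P$ coefficients are, up to the factors $f_i$, rows of two commuting functions of $K$. So $\langle\Phi_i^2\rangle$ is conserved along $\exp(is\sum_jS_j^\alpha\Phi_j)$. By (LD) and the triangle inequality, $\langle\Phi_i^2\rangle^{1/2}\lesssim\varepsilon_\Phi$. Even when spins and motion are entangled,

$$
|\langle\Phi_i[S_i^\alpha,O]\rangle|\le\langle\Phi_i^2\rangle^{1/2}\,\|[S_i^\alpha,O]\|_{\rm op}.
$$

Each pulse thus contributes $O(\varepsilon_\Phi\mathcal N)$.

Switching and cooling act on the motion alone and leave spin observables unchanged. Adding the three contributions gives (12). ∎

## Appendix F. Lower bound without pinning

### F.1 The far field

For $w_j=0$, the uniform vector is an eigenvector of $K$ with eigenvalue $\omega_z^2$. We claim that, with $r=|\mathbf r_i-\mathbf r_j|$,

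$$
\big|\varphi(K)_{ij}-\varphi'(\omega_z^2)\,r^{-3}\big|\lesssim\|\varphi\|_{C^9}\,r^{-7/2}. \tag{F.1}
$$

Let $0\le\chi\le1$ have Lipschitz constant $O(1/r)$, with $\chi=1$ within $r/3$ of ion $i$ and $\chi=0$ within $r/3$ of ion $j$. Then

$$
(e^{itK})_{ij}=[\chi,e^{itK}]_{ij}=i\int_0^t\psi^{\mathsf T}[\chi,K]\,\psi'\,ds,\qquad\psi=e^{isK}e_i,\quad\psi'=e^{i(t-s)K}e_j .
$$

Split each vector into a near part, within $r/4$ of its source, and a far part. We use (D.1), with $\Xi\asymp(1+|t|)^3$ a common bound for both vectors.

- *Near–near.* The entries of $\psi$ sum to $e^{is\omega_z^2}$, and similarly for $\psi'$. The first absolute moment of each near part is $O(\Xi r^{1/2})$. This term is therefore $e^{it\omega_z^2}r^{-3}+O(\Xi^2r^{-7/2})$.
- *Near–far.* The relevant entries of $[\chi,K]$ are $O(r^{-3})$, which gives $O(\Xi^2r^{-7/2})$.
- *Far–far.* Schur's test bounds the operator norm of $[\chi,K]$ by $O(r^{-1/2})$, which again gives $O(\Xi^2r^{-7/2})$.

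Thus $(e^{itK})_{ij}=it\,e^{it\omega_z^2}r^{-3}+O\big((1+|t|)^7r^{-7/2}\big)$. Fourier transformation yields (F.1).

### F.2 Proof of Theorem 4

Suppose that the error $\varepsilon$ is below $c_2T^{-121}$, with $c_2$ small. Define the dipole histories by

$$
\ddot X_i+\omega_z^2X_i=F_i,\qquad X_i(0)=\dot X_i(0)=0 .
$$

Then $|X_i|,|\dot X_i|\lesssim T$. The $z$ and $P$ coefficients of $\Phi_i$ sum to $\int F_i\cos\omega_zt\,dt$ and $\omega_z^{-1}\int F_i\sin\omega_zt\,dt$. Hence $|X_i(T)|+|\dot X_i(T)|\lesssim\varepsilon$.

*Distant couplings are overlaps.* By (5), $\Theta_{ij}=\varphi(K)_{ij}$ for a function $\varphi$, depending on $i$ and $j$, with $\|\varphi\|_{C^9}\lesssim T^{11}$. Let $Y_i=\partial X_i/\partial\omega_z^2$. It obeys $\ddot Y_i+\omega_z^2Y_i=-X_i$, and $|Y_i|,|\dot Y_i|\lesssim T^2$. Two integrations by parts give

$$
\varphi'(\omega_z^2)=-\frac12\int(F_iY_j+F_jY_i)\,dt=\int X_iX_j\,dt+O(T^2\varepsilon).
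$$

With (F.1),

$$
r^3\Theta_{ij}=\int X_iX_j\,dt+O\big(T^2\varepsilon+T^{11}r^{-1/2}\big). \tag{F.2}
$$

*No history is small.* If $j$ shares a hexagon with $i$, then $\Theta_{ij}\ge1/2$. By (5), $\Theta_{ij}=\int F_iZ\,dt$ for a function with $|Z|,|\dot Z|,|\ddot Z|\lesssim T$. Integrating by parts gives $1\lesssim T\varepsilon+T^{3/2}\|X_i\|_2$. So $\|X_i\|_2\gtrsim T^{-3/2}$.

*Some histories overlap.* This step is a version of Welch's bound [26]. Step functions on $n$ equal intervals approximate $X_i$ in $L^2$ to $O(T^{5/2}/n)$. For a suitable $n\asymp T^4$, every normalized history thus has at least half its squared norm in one $n$-dimensional space.

The Gram matrix of any $4n$ normalized histories then has an eigenvalue of at least $2$. Its diagonal entries are $1$, so some off-diagonal entry has modulus at least $1/(4n)$. For that pair,

$$
\Big|\int X_iX_j\,dt\Big|\gtrsim T^{-7}.
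$$

Choose the $4n$ spins on a grid whose spacing is a large multiple of $T^{36}$. They fit in a disc of radius $O(T^{38})$. For the overlapping pair, the first term of (F.2) dominates, so

$$
|\Theta_{ij}|\gtrsim T^{-7}\,(T^{38})^{-3}=T^{-121}.
$$

The target angle of this pair is zero, which is a contradiction for small $c_2$. ∎
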